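# The Wideband Slope of $K$-User Gaussian Interference Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the weighted sum capacity of the real $K$-user Gaussian interference channel to second order in the signal-to-noise ratio, for every $K$, whenever the weak cross gains satisfy a positive-semidefiniteness condition. In particular, the symmetric channel with cross gain $0<h<1$ has wideband slope $2K/(1+(K-1)\min\{2h^2,1\})$. The condition cannot be dropped: with negative gains, rare pulses beat Gaussian inputs by a factor that grows at least like $\log K$.

## I. Introduction

To first order in the signal-to-noise ratio (SNR), interference costs nothing. Its effect appears in the second-order term of capacity, which is measured by Verdú's wideband slope $\mathcal S_0$ [1]. The slope of interference channels was studied in [2] for two users and in [3], [4] for $K$ users.

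Consider the symmetric channel with unit direct gains and cross gains $h\in(0,1)$. Treating interference as noise (TIN) and time-sharing achieve the sum slopes
$$\mathcal S_0^{\rm TIN}=\frac{2K}{1+2(K-1)h^2},\qquad \mathcal S_0^{\rm TS}=2. \tag{1}$$
A matching converse is known in the noisy-interference regime [5]–[7], where the total cross gain is small. The condition in [5], for example, requires $(K-1)h^2\le 1/4$. TIN is also optimal for small perturbations of interference-free channels [8]. For larger gains, [3], [4] give upper bounds, and to our knowledge the slope has remained open.

Rao and Hassibi [9] expanded the two-user mutual informations at a fixed blocklength and predicted a threshold between TIN and time-sharing. Capacity requires the opposite order of limits. Hermite perturbations of Gaussian inputs were analyzed in [10], [11], and [12] used transport to control the interference caused by good codes.

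Our starting point is the analysis of covert broadcasting by Steinberg and Wigger [13]. They split an input of vanishing weight into frequent, almost idle symbols and rare symbols with a fixed law. The warden's divergence then becomes a $\chi^2$ quadratic form in the sum of the perturbations, and superposition can be compared with time-sharing through that form. We let every receiver play the warden, because the rate lost to interference is a difference of two such divergences. No single-letter reduction is available here, so the main task is to prove the quadratic form as a lower bound for arbitrary codes, uniformly in the blocklength.

We show that the larger value in (1) is optimal for all $K$ and all $h\in(0,1)$. The threshold is thus $h^2=1/2$, independently of $K$. This follows from a formula for a large class of networks. Outside this class we give bounds and a sharp example, but not the exact slope in general.

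## II. Definitions

Receiver $i\in\{1,\dots,K\}$ observes
$$Y_i=X_i+\sum_{j\ne i}h_{ij}X_j+Z_i,$$
with real gains and memoryless $\mathcal N(0,1)$ noise. Throughout, $|h_{ij}|\neq1$ for $i\ne j$. Fix positive vectors $p$ (powers) and $w$ (weights).

**Definition 1.** A code of blocklength $n$ maps independent uniform messages to codewords with $|x_i^n|^2\le n\epsilon p_i$, and receiver $i$ decodes message $i$. Let $C(\epsilon)$ be the supremum of $\sum_i w_iR_i$ over all rates, in nats, that are achievable with vanishing error probability. The *second-order loss* $\Lambda(\epsilon)$ is defined by
$$C(\epsilon)=\frac\epsilon2\sum_i w_ip_i-\epsilon^2\Lambda(\epsilon).$$

For $w=p=\mathbf 1$, the sum slope is $\mathcal S_0=K^2/(2\lim_{\epsilon\to0}\Lambda(\epsilon))$. This is the normalization of [1] for a complex channel with the same real gains, in which a single user has slope 2.

The link $(i,j)$ is *weak* if $0<|h_{ij}|<1$ and *strong* if $|h_{ij}|>1$. Put $a_{ij}=h_{ij}$ on weak links and $a_{ij}=0$ otherwise. For $k\geq2$, define symmetric matrices $M_k$ by
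$$(M_k)_{ii}=w_i,\qquad (M_k)_{ij}=w_ia_{ij}^k+w_ja_{ji}^k\quad(i\ne j).$$

**Condition 1 (Positive-semidefinite completion).** Select one weak link $(i,j)$ in each pair of users that has one. For every such selection there is a positive semidefinite matrix $\mathbf R$ with unit diagonal such that $\mathbf R_{ij}=a_{ij}$ on the selected links.

The condition holds in each of the following cases.

- a) All weak gains equal the same $h>0$, on an arbitrary directed graph. Take $\mathbf R=(1-h)I+h\mathbf{11}^{\mathsf T}$.
- b) The gain matrix, with unit diagonal, is symmetric and positive semidefinite. An example is $h_{ij}=(1+|z_i-z_j|^2)^{-\alpha}$ for distinct locations $z_i$ and $\alpha>0$.
- c) The pairs joined by weak links form a forest. Take products of the selected gains along paths.
- d) $\sum_j\max\{|a_{ij}|,|a_{ji}|\}\le1$ for every $i$. Use diagonal dominance.

## III. Main Results

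Let $\overline{\rm tr}$ denote the trace divided by the dimension, and define
$$\Lambda^{\rm G}=\Lambda^{\rm G}(p)=\inf\ \frac14\sum_{i,j}(M_2)_{ij}\,\overline{\rm tr}(Q_iQ_j). \tag{2}$$
The infimum is over all $d$ and all positive semidefinite $d\times d$ matrices $Q_i$ with $\overline{\rm tr}\,Q_i=p_i$. The choice $d=1$ is TIN at constant power and gives $\Lambda^{\rm TIN}=\frac14p^{\mathsf T}M_2p$. Diagonal matrices correspond to time-sharing with power control.

**Theorem 1.**

1. If Condition 1 holds, then $\lim_{\epsilon\to0}\Lambda(\epsilon)=\Lambda^{\rm G}$.
2. For arbitrary gains, let $c\in(0,1]$ be such that Condition 1 holds with $ca_{ij}$ in place of $a_{ij}$. Then
$$c\,\Lambda^{\rm G}\le\liminf_{\epsilon\to0}\Lambda(\epsilon)\le\limsup_{\epsilon\to0}\Lambda(\epsilon)\le\Lambda^{\rm G}.$$

The proof is in Section IV. The value $\Lambda^{\rm G}$ is achieved with Gaussian codebooks, by decoding strong interference and treating weak interference as noise.

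**Theorem 2.** For arbitrary gains, the following holds.

1. If $M_k\succeq0$ for all $k\ge2$, then $\lim\Lambda(\epsilon)=\Lambda^{\rm TIN}$.
2. If $M_2\not\succeq0$, then $\limsup\Lambda(\epsilon)<\Lambda^{\rm TIN}$.
3. If $M_2\succeq0$ and $M_3\not\succeq0$, then $\limsup\Lambda(\epsilon)<\Lambda^{\rm G}=\Lambda^{\rm TIN}$.

See Appendix C.

### A. Comparison to Time-Sharing and Examples

The matrices $\mathbf G=(\overline{\rm tr}(Q_iQ_j))$ belong to the completely positive semidefinite cone of [14]. They satisfy
$$\mathbf G_{ij}\ge0,\qquad \mathbf G\succeq pp^{\mathsf T}, \tag{3}$$
since $\mathbf G-pp^{\mathsf T}$ is the Gram matrix of the $Q_i-p_iI$. These constraints often suffice to evaluate (2).

**Corollary 1.** For $K\le3$, $\Lambda^{\rm G}$ is the minimum of $\frac14{\rm tr}(M_2\mathbf G)$ subject to (3), and time-sharing with power control achieves it.

*Proof.* Under (3), the matrix $\begin{pmatrix}1&p^{\mathsf T}\\p&\mathbf G\end{pmatrix}$ is positive semidefinite, entrywise nonnegative, and of order at most four. By [15], such a matrix is a sum of terms $(c_s,x_s)(c_s,x_s)^{\mathsf T}$ with $c_s,x_s\geq0$. Discard the terms with $c_s=0$, which cannot increase the objective. Use the powers $x_s/c_s$ during a fraction $c_s^2$ of the time. ∎

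**Corollary 2.** Let the weak links be the edges, in both directions, of an $r$-regular graph with least eigenvalue $-\lambda<0$, and let them all have gain $h\in(0,1)$. Then
$$\mathcal S_0\le\frac{2K}{1+r\min\{2h^2,1/\lambda\}}. \tag{4}$$
Equality holds if $2h^2\lambda\le1$. It holds for all $h$ if the users can be assigned unit vectors in dimension $d=1+r/\lambda$ so that neighbors are orthogonal, for example by a proper $d$-coloring.

*Proof.* Theorem 1 applies by case a). Let $\mathbf A$ be the adjacency matrix and $\mu=\min\{2h^2,1/\lambda\}$. As in Hoffman's bound, $I+\mu\mathbf A\succeq0$, so (3) gives
$${\rm tr}\big((I+2h^2\mathbf A)\mathbf G\big)\ge{\rm tr}\big((I+\mu\mathbf A)\mathbf G\big)\ge K(1+r\mu).$$
For equality, take $Q_i=1$ if $2h^2\lambda\le1$. Otherwise take $Q_i=d\,v_iv_i^{\mathsf T}$, where $v_i$ is the vector of user $i$. ∎

**Example 1.** Corollary 2 gives the following slopes for all $0<h<1$.

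| Network | $r$ | $\lambda$ | $\mathcal S_0$ |
|---|---|---|---|
| Symmetric channel | $K-1$ | 1 | $2K/(1+(K-1)\min\{2h^2,1\})$ |
| Ring of even length | 2 | 2 | $2K/(1+\min\{4h^2,1\})$ |
| Hexagonal cells on a $3\ell\times3\ell$ torus | 6 | 3 | $2K/(1+\min\{12h^2,2\})$ |

**Example 2.** Diagonal matrices do not suffice in (2). Index the users by $x\in\{\pm1\}^d$ with $4\mid d$, and join orthogonal vectors by links of gain $h\in[2^{-1/2},1)$. The choice $Q_x=xx^{\mathsf T}$ gives $\mathcal S_0\ge2^{d+1}/d$.

Diagonal matrices give a slope of at most $2\alpha$, where $\alpha$ is the independence number, because $y^{\mathsf T}(I+\mathbf A)y\ge(\sum_iy_i)^2/\alpha$ for $y\geq0$ [16]. By [17], $\alpha\le(2-c_0)^d$ for a constant $c_0>0$. Time-sharing with power control therefore loses a power of $K$.

**Example 3.** Let all cross gains equal $h\in(-1,0)$, and let $w=p=\mathbf 1$. The eigenvalues of $M_k$ are $1-2h^k$ and $1+2(K-1)h^k$. By Theorem 2, TIN with constant-power Gaussian inputs attains the optimal slope if and only if
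$$2h^2\le1\quad\text{and}\quad2(K-1)|h|^3\le1.$$
For $K=3$ and $4^{-1/3}<|h|\le2^{-1/2}$, rare pulses thus beat every choice of covariances in (2).

Formula (2) does not depend on the sign of $h$, so it yields a slope that is bounded in $K$. In contrast, Appendix C shows that
$$\liminf_{\epsilon\to0}\frac{K^2}{2\Lambda(\epsilon)}\ge\frac{(\log K)^2}{1+2|h|\log K}. \tag{5}$$

## IV. Proof of Theorem 1

### A. Direct Part

User $i$ sends independent $\mathcal N(0,\epsilon Q_i)$ blocks of length $d$. If $(i,j)$ is strong, receiver $i$ can decode user $j$ at rate $\frac\epsilon2h_{ij}^2p_j-O(\epsilon^2)$. For small $\epsilon$ this exceeds $\frac\epsilon2p_j$, so all strong interference can be removed. Treating the rest as noise gives
$$R_i=\frac1{2d}\log\frac{\det(I+\epsilon Q_i+\epsilon\sum_ja_{ij}^2Q_j)}{\det(I+\epsilon\sum_ja_{ij}^2Q_j)}
=\frac\epsilon2p_i-\frac{\epsilon^2}4\Big(\overline{\rm tr}\,Q_i^2+2\sum_ja_{ij}^2\,\overline{\rm tr}(Q_iQ_j)\Big)+O(\epsilon^3).$$
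Hence $\limsup\Lambda(\epsilon)\le\Lambda^{\rm G}$.

### B. The Quadratic Lower Bound

Let $Z$ be an independent standard Gaussian vector in $\mathbb R^n$, with law $\gamma$. We write $|\cdot|$ for the Euclidean or Frobenius norm, and $\|X\|=(\mathsf E|X|^2)^{1/2}$. For vector- or matrix-valued functions on $\mathbb R^n$, the symbols $\langle f,g\rangle$ and $\|f\|$ refer to $L^2(\gamma)$.

For $|\rho|\le1$, let $T_\rho f(z)=\mathsf Ef(\rho z+\sqrt{1-\rho^2}Z)$. In terms of the Hermite expansion $f=\sum_kf^{(k)}$,
$$T_\rho f=\sum_k\rho^kf^{(k)},\qquad\langle\nabla f,T_\rho\nabla g\rangle=\sum_kk\rho^{k-1}\langle f^{(k)},g^{(k)}\rangle.$$

An *input* is a centered random vector with finite support. For an input $X$, put
$$\mathsf D(X)=D(P_{X+Z}\|\gamma),\qquad\varrho(X)=\|\mathsf E[X\mid X+Z]\|,\qquad\Phi_X=\log\frac{dP_{X+Z}}{d\gamma}.$$
The function $\Phi_X$ is convex, with gradient $\mathsf E[X\mid X+Z=y]$. For independent inputs, $\varrho(X+X')\le\varrho(X)+\varrho(X')$, because added noise can only shrink a conditional mean.

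We use standard facts from filtering [18], [19]. Let $B$ be a Brownian motion, $Y_t=tX+B_t$, $\hat X_t=\mathsf E[X|Y_t]$ and $\Sigma_t={\rm Cov}(X|Y_t)$. Then $Y_t$ is a sufficient statistic for the path up to time $t$, and the innovation $Y_t-\int_0^t\hat X_sds$ is a Brownian motion. Moreover,
$$\|\hat X_t\|^2=\int_0^t\|\Sigma_s\|^2ds,\qquad\mathsf D(\sqrt tX)=\frac12\int_0^t\|\hat X_s\|^2ds. \tag{6}$$
Consequently, for $t<1$,
$$\varrho(\sqrt tX)^2\le\|\hat X_t\|^2\le\frac{2\mathsf D(X)}{1-t},\qquad0\le\mathsf D(X)-\mathsf D(\sqrt tX)\le\frac{1-t}2\varrho(X)^2. \tag{7}$$

Below, $\epsilon\to0$ along a sequence, $n=n(\epsilon)$ is arbitrary, and $\Delta=n\epsilon^2$.

**Proposition 1.** Let $X_1,\dots,X_K$ be independent inputs with $\|X_i\|^2=O(n\epsilon)$ and $\mathsf D(X_i)=O(\Delta)$. Fix $\eta\in(0,1/4)$. There exist $\tau=\tau(\epsilon)>0$ with $\tau^2\in[1-2\eta,1-\eta]$, and bounded functions $A_i$ from $\mathbb R^n$ to the positive semidefinite $n\times n$ matrices, with the following properties. First,
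$$\mathsf E\,{\rm tr}A_i(Z)=\tau^2\|X_i\|^2+o(n\epsilon). \tag{8}$$
Second, for each $i$ and each $V=\sum_{j\ne i}b_jX_j$ with fixed $b_j\in[-1,1]$,
$$\mathsf D(\tau X_i+\tau V)-\mathsf D(\tau V)\ge\tfrac12J_{ii}(1)+\sum_{j\ne i}b_j^2J_{ij}(b_j)-o(\Delta), \tag{9}$$
where $J_{ij}(b)=\int_0^1(1-t)\langle A_i,T_{bt}A_j\rangle\,dt$.

The proof is in Appendix A.

### C. Converse

Give each receiver its strong interferers, and let $V_i=\sum_ja_{ij}X_j$. By Fano's inequality, for each $\epsilon$ there are $n$ and independent inputs with $\|X_i\|^2\le n\epsilon p_i$ such that
$$\sum_iw_iI(X_i;X_i+V_i+Z)\ge n(C(\epsilon)-\epsilon^3).$$
Centering the inputs does not change these mutual informations. Since
$$I(X_i;X_i+V_i+Z)=\tfrac12\|X_i\|^2-\mathsf D(X_i+V_i)+\mathsf D(V_i), \tag{10}$$
we obtain
$$\sum_iw_i\Big[\tfrac12(n\epsilon p_i-\|X_i\|^2)+\mathsf D(X_i+V_i)-\mathsf D(V_i)\Big]\le\Delta(\Lambda(\epsilon)+\epsilon).$$
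The right side is $O(\Delta)$ by the direct part. Revealing $V_i$ in (10) shows that $\mathsf D(X_i+V_i)-\mathsf D(V_i)\ge\mathsf D(X_i)$. Therefore $\mathsf D(X_i)=O(\Delta)$ and $\|X_i\|^2=n\epsilon p_i-O(\Delta)$, so Proposition 1 applies.

Since $|a_{ij}|<1$, the first bound in (7) gives $\varrho(V_i)^2=O(\Delta)$. The second bound then gives
$$\mathsf D(X_i+V_i)-\mathsf D(V_i)\ge\mathsf D(\tau X_i+\tau V_i)-\mathsf D(\tau V_i)-\eta\varrho(V_i)^2.$$
With a constant $C_0$ that does not depend on $\eta$, it follows that
$$\Delta\Lambda(\epsilon)\ge\sum_iw_i\Big[\tfrac12J_{ii}(1)+\sum_ja_{ij}^2J_{ij}(a_{ij})\Big]-C_0\eta\Delta-o(\Delta). \tag{11}$$

We now turn the functions $A_i$ into Gaussian covariances. The trace of a product of two positive semidefinite matrices is nonnegative, so $\langle A_i,T_\rho A_j\rangle\ge0$. Restricting the integral in $J_{ij}$ to $[0,c]$ gives $J_{ij}(a)\ge cJ_{ij}(ca)$.

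In each pair of users with a weak link, select $(i,j)$ with probability $w_ia_{ij}^2/(M_2)_{ij}$ and $(j,i)$ otherwise. Let $\mathbf R$ be a completion of the selected values $ca_{ij}$. Given $\mathbf R$, draw jointly Gaussian standard vectors $G_i$ with $\mathsf EG_iG_j^{\mathsf T}=\mathbf R_{ij}I$. Independently, draw $t\in[0,1]$ with density $2(1-t)$. Set
$$Q_i=\epsilon^{-1}(T_{\sqrt t}A_i)(G_i)\succeq0.$$
Then $\Delta\,\mathsf E[\overline{\rm tr}(Q_iQ_j)\mid\mathbf R]=2J_{ij}(\mathbf R_{ij})$, including for $i=j$. Hence
$$\sum_iw_i\Big[\tfrac12J_{ii}(1)+\sum_ja_{ij}^2J_{ij}(ca_{ij})\Big]=\Delta\,\mathsf E\Big[\frac14\sum_{i,j}(M_2)_{ij}\,\overline{\rm tr}(Q_iQ_j)\Big]. \tag{12}$$

On $[0,\infty)^K$, the function $\Lambda^{\rm G}(\cdot)$ is nondecreasing and homogeneous of degree two. It is also convex, as one sees by taking direct sums. By (8), $\mathsf E\,\overline{\rm tr}\,Q_i\ge(1-2\eta-o(1))p_i$. Jensen's inequality, (11) and (12) now yield
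$$\liminf\Lambda(\epsilon)\ge c(1-2\eta)^2\Lambda^{\rm G}-C_0\eta.$$
Letting $\eta\to0$ proves Part 2. Part 1 is the case $c=1$. ∎

## Appendix A: Proof of Proposition 1

The following lemma says that adding an input to the noise acts, in conditional mean, like a small and very smooth displacement. It is proved in Appendix B.

**Lemma 1.** Under the assumptions of Proposition 1, there exist $\tau$ as stated there and an integer $m\in[\epsilon^{-1/2},\epsilon^{-3/4}]$ such that the following holds for every $i$.

1. There is a gradient $u_i$ of a convex function with ${\rm Lip}(u_i)=o(1/m)$, $\|u_i\|^2=O(\Delta)$ and $u_i^{(0)}=0$.
2. With $F_i=\int_0^1T_tu_i\,dt$, there is a coupling of $W\sim\tau X_i+Z$ and $G\sim\gamma$ such that
$$\|W-G\|^2=o(m\Delta),\qquad\|\mathsf E[W-G\mid G]-F_i(G)\|^2=o(\Delta).$$

Write $X_i$ for $\tau X_i$ from now on, and put $A_i=\nabla u_i$. Since $F_i^{(k)}=u_i^{(k)}/(k+1)$,
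$$b^2J_{ij}(b)=\sum_k\frac{b^{k+1}}{k+1}\langle u_i^{(k)},u_j^{(k)}\rangle,\qquad\|F_i\|^2+\|\nabla F_i\|^2=J_{ii}(1). \tag{13}$$
Because $m\ge\epsilon^{-1/2}$, shifting the argument of an $o(1/m)$-Lipschitz function by an input changes its value by $o(\sqrt\Delta)$ in $L^2$. We use this repeatedly.

**Step 1: Smooth statistics are additive.** Let $\phi$ be a real function with ${\rm Lip}(\nabla\phi)=o(1/m)$ and $\|\nabla\phi\|^2=O(\Delta)$. A first-order Taylor expansion along the coupling gives
$$\mathsf E\phi(X_j+Z)-\mathsf E\phi(Z)=\langle\nabla\phi,F_j\rangle+o(\Delta). \tag{14}$$
The choice $\phi(z)=\epsilon|z|^2/2$ is allowed because $m\le\epsilon^{-3/4}$. It proves (8), since $\langle z,F_j\rangle=\frac12\mathsf E\,{\rm tr}A_j(Z)$.

For fixed $b_j\in[-1,1]$, we next claim that
$$\mathsf E\phi\Big(\sum_jb_jX_j+Z\Big)-\mathsf E\phi(Z)=\sum_jb_j\langle T_{b_j}\nabla\phi,F_j\rangle+o(\Delta). \tag{15}$$
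Add the inputs one at a time, and let $\phi_j(z)=\mathsf E\phi(z+\sum_{l<j}b_lX_l)$. Then $\mathsf E\phi_j(b_jX_j+Z)=\mathsf E(T_{b_j}\phi_j)(X_j+Z)$. Apply (14) to $T_{b_j}\phi_j$, and use $\|\nabla\phi_j-\nabla\phi\|=o(\sqrt\Delta)$. This proves (15).

**Step 2: Correlation with the received signal.** Let $F=F_i$, $b_i=1$ and $S=X_i+V$. The field $F$ is the gradient of a convex function $\phi$. By (15), for each fixed $\rho\in[0,1]$,
$$\mathsf E\phi(\rho S+Z)-\mathsf E\phi(Z)=q(\rho)+o(\Delta),\qquad q(\rho)=\sum_{j,k}\frac{(\rho b_j)^{k+1}}{(k+1)^2}\langle u_i^{(k)},u_j^{(k)}\rangle.$$
The left side is convex in $\rho$, so its derivative at $1$ is at least its slope over $[\rho,1]$. Also $|q''|=O(\Delta)$ uniformly on $[0,1]$. Letting first $\epsilon\to0$ and then $\rho\to1$, and using (13), we get
$$\mathsf E[S\cdot F(S+Z)]\ge J_{ii}(1)+\sum_{j\ne i}b_j^2J_{ij}(b_j)-o(\Delta). \tag{16}$$

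**Step 3: A test density.** Take $V$ independent of $(W,G)$, and let $Y^+=V+W$ and $Y=V+G$. The map $y\mapsto y-F(y)$ is a diffeomorphism. Therefore
$$\exp\Big(\Phi_V(y-F(y))+y\cdot F(y)-\tfrac12|F(y)|^2\Big)\det(I-\nabla F(y))$$
is a probability density with respect to $\gamma$. Its expected logarithm at $Y^+\sim S+Z$ is at most $\mathsf D(S)$.

The eigenvalues of $\nabla F$ are $o(1)$, so $\log\det(I-\nabla F)\ge-{\rm div}F-\frac{1+o(1)}2|\nabla F|^2$. Gaussian integration by parts then gives
$$\mathsf D(S)\ge\mathsf E\Phi_V(Y^+-F(Y^+))+\mathsf E[S\cdot F(S+Z)]-\tfrac{1+o(1)}2\big(\|F(S+Z)\|^2+\|\nabla F(S+Z)\|^2\big). \tag{17}$$

For the last term, note that
$$\nabla F(z)=\int_0^1\frac t{\sqrt{1-t^2}}\,\mathsf E\big[u_i(tz+\sqrt{1-t^2}Z)Z^{\mathsf T}\big]dt.$$
By Bessel's inequality, $\nabla F$ is ${\rm Lip}(u_i)$-Lipschitz in Frobenius norm. The shift by $S$ can thus be removed from both $F$ and $\nabla F$. By (13), the last term of (17) is $-\frac12J_{ii}(1)+o(\Delta)$.

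For the first term, convexity of $\Phi_V$ gives the lower bound
$$\mathsf D(V)+\mathsf E\big[\nabla\Phi_V(Y)\cdot(W-G-F(Y^+))\big].$$
Here $\|\nabla\Phi_V(Y)\|=\varrho(V)=O(\sqrt\Delta)$ by (7), because the inputs were scaled by $\tau$. Moreover, both $\mathsf E[W-G\mid G,V]$ and $F(Y^+)$ are within $o(\sqrt\Delta)$ of $F(G)$ in $L^2$. The first term is therefore at least $\mathsf D(V)-o(\Delta)$. Together with (16), this proves (9). ∎

## Appendix B: Proof of Lemma 1

We hide the input among $m$ independent copies of itself and couple the innovations of two observations. Such couplings come from stochastic localization [20] and from the stochastic approach to entropy inequalities [21]. The averaging over $m$ resembles the pinning argument of [22].

Fix one input $X$. Let $X^1,X^2,\dots$ be independent copies, $S_m=\sum_{l\le m}X^l$, and
$$e_m(t)=\|\mathsf E[X^1\mid tS_m+B_t]\|^2.$$
This quantity is nonincreasing in $m$ and nondecreasing in $t$. By (7), $\bar e:=e_1(1-\eta)=O(\Delta)$. Let $L=\lceil\log(1/\epsilon)\rceil$ and $\sigma=L^{-1/2}$.

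**Step 1: Choice of $m$ and $\tau$.** Draw $m\in[\epsilon^{-1/2},\epsilon^{-3/4}]$ with probability proportional to $1/m$. The normalizing sum is of order $L$. Independently, draw $\tau^2$ uniformly from $[1-2\eta,1-\eta]$. Consider the nonnegative quantities
$$m\int_0^{1-\eta}(e_{m-1}-e_m)\,dt,\qquad\frac1m\int_0^{1-\eta}\mathsf E\,{\rm tr}\big(\Sigma_t-\tfrac1mI\big)_+dt,\qquad e_m(\tau^2)-e_{Lm}(e^{-2\sigma}\tau^2).$$

- The first has mean $O(\bar e/L)$, by telescoping in $m$.
- The second has mean $O(\bar e/L)$, by (6) and the bound $\sum_mm^{-2}(x-1/m)_+\le2x^2$.
- The third has mean $O(\bar e(L^{-1}\log L+\sigma/\eta))$. Indeed, $\sum_m(e_m-e_{Lm})/m\le(1+\log L)\bar e$, and a shift by at most $2\sigma$ changes the average of the monotone function $e_{Lm}$ by $O(\bar e\sigma/\eta)$.

Some pair $(m,\tau)$ therefore makes all three quantities $o(\Delta)$ for all $K$ inputs at once. Replace $X$ by $\tau X$, which rescales time. We then have $e_1(1)=O(\Delta)$ and
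$$\int_0^1(e_{m-1}-e_m)\,dt=o(\Delta/m),\qquad\int_0^1\mathsf E\,{\rm tr}\big(\Sigma_t-\tfrac1mI\big)_+dt=o(m\Delta), \tag{18}$$
$$e_m(1)-e_{Lm}(e^{-2\sigma})=o(\Delta). \tag{19}$$

**Step 2: The field $u$.** Let $m'=Lm$, $\Phi=\Phi_{S_{m'}}$, $Y=S_{m'}+Z$ and $s=\nabla\Phi(Y)=m'\mathsf E[X^1|Y]$. The Moreau envelope
$$\Phi^\sigma(y)=\min_x\Big\{\Phi(x)+\frac{|x-y|^2}{2\sigma}\Big\}$$
is convex. Its gradient $v$ is $1/\sigma$-Lipschitz, and the minimizer is $y-\sigma v(y)$. By convexity of $\Phi$,
$$\Phi^\sigma(Y)\ge\Phi(Y)-\sigma\,s\cdot v(Y)+\tfrac\sigma2|v(Y)|^2. \tag{20}$$

The laws of $e^{-t}S_{m'}+Z$ follow the Ornstein–Uhlenbeck flow. Their Fisher informations relative to $\gamma$ are $I_t=e^{-2t}m'^2e_{m'}(e^{-2t})$, which is nonincreasing. Along this flow the quadratic Wasserstein speed is at most $\sqrt{I_t}$ [23, Lemma 2]. Hence $Y$ can be coupled to $\tilde Y\sim e^{-\sigma}S_{m'}+Z$ with $\|Y-\tilde Y\|\le\sigma\sqrt{I_0}$.

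Nonnegativity of divergence and (6) give
$$\mathsf E\Phi(\tilde Y)\le\mathsf D(e^{-\sigma}S_{m'})\le\mathsf E\Phi(Y)-\sigma I_\sigma.$$
Thus $\mathsf E\Phi^\sigma(Y)\le\mathsf E\Phi(Y)-\sigma I_\sigma+\frac\sigma2I_0$. Comparing with (20), and using $\|s\|^2=I_0$ and (19),
$$\|v(Y)-s\|^2\le2(I_0-I_\sigma)=o(m'^2\Delta).$$

By (19), $s/m'$ is within $o(\sqrt\Delta)$ of $\mathsf E[X^1\mid S_m+Z]$ in $L^2$. Define $u(y)=\mathsf Ev(y+S_{m'}-S_m)/m'$. This is the gradient of a convex function, and ${\rm Lip}(u)\le1/(m\sqrt L)$. Conditioning on $S_m+Z$ gives
$$\|u(S_m+Z)-\mathsf E[X^1\mid S_m+Z]\|=o(\sqrt\Delta). \tag{21}$$

**Step 3: The coupling.** Let $U=X^m$, $Y_t=tS_m+B_t$ and $Y_t'=Y_t-tU$. Let $N$ be a further independent Brownian motion. Write $\mathcal F_t$ for the filtration of $(Y,N)$, and $\mathcal F'_t$ for this filtration enlarged by $U$. Put
$$\xi_t=\mathsf E[X^1|Y_t],\qquad\xi_t'=\mathsf E[X^1|Y'_t],\qquad\delta_t=(m-1)(\xi'_t-\xi_t),\qquad\theta_t=U-\xi_t+\delta_t.$$
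By symmetry and the tower property, $\delta_t$ and $\theta_t$ have zero mean given $\mathcal F_t$. Also $\|\delta_t\|^2=(m-1)^2(e_{m-1}(t)-e_m(t))$.

The innovations $d\beta=dY-m\xi\,dt$ and $d\beta'=dY'-(m-1)\xi'dt$ are Brownian motions for $\mathcal F$ and $\mathcal F'$, respectively. They satisfy $d\beta=d\beta'+\theta\,dt$.

Let $\Pi_t$ project onto the eigenvectors of $\mathsf E[\theta_t\theta_t^{\mathsf T}|\mathcal F_t]$ with eigenvalues above $4/m$. It is a function of $Y_t$, and
$$\mathsf E\,{\rm tr}\,\Pi_t\le\tfrac m4\|\Pi_t\theta_t\|^2. \tag{22}$$
Let $\hat U_t=\mathsf E[U\mid tU+B_t]$. The pair $(tU+B_t,S_{m-1})$ determines $\Pi_t$, and given this pair $U$ has mean $\hat U_t$ and covariance $\Sigma_t$. Hence
$$\|\Pi_t(U-\hat U_t)\|^2\le\tfrac1m\mathsf E\,{\rm tr}\,\Pi_t+\mathsf E\,{\rm tr}(\Sigma_t-\tfrac1mI)_+.$$
Since $\|\hat U_t-\xi_t\|^2\le e_1(1)$, the triangle inequality and (22) give
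$$\tfrac12\|\Pi_t\theta_t\|\le\big(\mathsf E\,{\rm tr}(\Sigma_t-\tfrac1mI)_+\big)^{1/2}+e_1(1)^{1/2}+\|\delta_t\|.$$
By (18) and (22),
$$\int_0^1\big(\|\delta_t\|^2+\|\Pi_t\theta_t\|^2\big)dt=o(m\Delta),\qquad\int_0^1\mathsf E\,{\rm tr}\,\Pi_t\,dt=o(m^2\Delta). \tag{23}$$

We now replace the innovations by fresh noise in the directions of $\Pi_t$:
$$dG_t=(I-\Pi_t)d\beta_t+\Pi_tdN_t,\qquad dG'_t=(I-\Pi_t)d\beta'_t+\Pi_tdN_t.$$
By Lévy's characterization, these are Brownian motions for $\mathcal F$ and $\mathcal F'$, respectively. In particular, $G'_1$ is independent of $U$. The vectors $G=G_1$ and $W=U+G_1'$ therefore have the required laws, and
$$W-G=\int_0^1(\xi_t+\zeta_t)\,dt,\qquad\zeta_t=\Pi_t\theta_t-\delta_t. \tag{24}$$
By (23), $\|W-G\|^2=o(m\Delta)$.

**Step 4: The conditional mean.** Write any square-integrable vector function $g$ of $G$ as $\mathsf Eg+\int_0^1H_s\,dG_s$, where $H$ is $\mathcal F$-adapted and $\int_0^1\|H_s\|^2ds\le\|g\|^2$. The vector $\zeta_t$ is $\mathcal F'_t$-measurable and has zero mean given $\mathcal F_t$. Since $dG=dG'+(I-\Pi)\theta\,ds$,
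$$\mathsf E[g\cdot\zeta_t]=\int_t^1\mathsf E\big[\zeta_t\cdot H_s(I-\Pi_s)\theta_s\big]ds\le\frac2{\sqrt m}\|\zeta_t\|\,\|g\|.$$
The inequality holds because $(I-\Pi_s)\theta_s$ has covariance at most $(4/m)I$ given $\mathcal F_s$. With (23), it follows that
$$\Big\|\mathsf E\Big[\int_0^1\zeta_tdt\,\Big|\,G\Big]\Big\|=o(\sqrt\Delta).$$

It remains to treat $\xi_t$. By (23),
$$Y_1-G=\int_0^1m\xi_tdt+\int_0^1\Pi_t(d\beta_t-dN_t)$$
has norm $O(m\sqrt\Delta)$. Since ${\rm Lip}(u)=o(1/m)$, (21) gives $\|\xi_1-u(G)\|=o(\sqrt\Delta)$. Hence $\|u\|^2=O(\Delta)$, and the mean of $u$ is $o(\sqrt\Delta)$ and can be subtracted.

Finally, $\xi_t=\mathsf E[\xi_1|\mathcal F_t]$ is within $o(\sqrt\Delta)$ of $\mathsf E[u(G)|G_t]$, uniformly in $t$. The conditional mean of the latter given $G$ is $(T_tu)(G)$. Inserting this in (24) proves the lemma. ∎

## Appendix C: Proof of Theorem 2 and of (5)

### A. Part 1

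Inequality (11) does not use Condition 1. Expanding the $A_i$ in Hermite polynomials, the sum in (11) equals
$$\sum_{k\ge0}\frac1{2(k+1)(k+2)}\sum_{i,j}(M_{k+2})_{ij}\langle A_i^{(k)},A_j^{(k)}\rangle.$$
Every inner sum is nonnegative. Keep only $k=0$, and project the $A_i^{(0)}$ onto the identity matrix. This leaves $x^{\mathsf T}M_2x/(4n)$ with $x_i=\mathsf E\,{\rm tr}A_i(Z)$. By (8), this is $(\tau^4\Lambda^{\rm TIN}+o(1))\Delta$. Letting $\eta\to0$ matches the direct part.

### B. Part 2

Choose $v$ with $v^{\mathsf T}M_2v<0$ and $|v_i|\le p_i$. The matrices $Q_i={\rm diag}(p_i+v_i,\,p_i-v_i)$ give $\Lambda^{\rm G}\le\Lambda^{\rm TIN}+\frac14v^{\mathsf T}M_2v$.

### C. Rare Pulses and Part 3

Let $\nu_i$ be a finitely supported measure on $\mathbb R\setminus\{0\}$ with moments $\mu_{k,i}$, where $\mu_{2,i}=p_i$. User $i$ sends i.i.d. symbols that equal $x\neq0$ with probability $\epsilon\nu_i(x)$ and are zero otherwise. Center the symbols, and rescale them by $1+O(\epsilon)$ to have variance exactly $\epsilon p_i$.

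With ${\rm He}_k$ the Hermite polynomials, the density of $\sum_jb_jX_j+Z$ relative to $\gamma$ is
$$1+\epsilon\sum_{k\ge2}\frac{c_k}{k!}{\rm He}_k(z)+O(\epsilon^2e^{C_1|z|}),\qquad c_k=\sum_jb_j^k\mu_{k,j},$$
for a constant $C_1$. Since $0\le y\log y-y+1\le(y-1)^2$, dominated convergence gives a $\chi^2$ expansion of the kind used in [13]:
$$\mathsf D\Big(\sum_jb_jX_j\Big)=\frac{\epsilon^2}2\sum_{k\ge2}\frac{c_k^2}{k!}+o(\epsilon^2).$$
By (10), strong interference can again be decoded. Treating weak interference as noise then yields
$$\limsup\Lambda(\epsilon)\le\sum_{k\ge2}\frac{\mu_k^{\mathsf T}M_k\mu_k}{2\,k!}. \tag{25}$$

For Part 3, $M_2\succeq0$ and (3) imply $\Lambda^{\rm G}=\Lambda^{\rm TIN}$. Choose $v$ with $v^{\mathsf T}M_3v<0$ and $|v_i|\le p_i$, and let $\nu_i(\pm s)=(p_i\pm v_i)/(2s^2)$. The right side of (25) becomes
$$\Lambda^{\rm TIN}+\frac{s^2}{12}v^{\mathsf T}M_3v+O(s^4),$$
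which is below $\Lambda^{\rm TIN}$ for small $s$.

For (5), let every $\nu_i$ put mass $1/\kappa$ at $\sqrt\kappa$, where $\kappa=\log K$. Since $h<0$, the right side of (25) is
$$\frac K{\kappa^2}\Big[\tfrac12(e^\kappa-1-\kappa)+(K-1)(e^{h\kappa}-1-h\kappa)\Big]\le\frac{K^2(1+2|h|\kappa)}{2\kappa^2}.$$
This proves (5). ∎

## References

[1] S. Verdú, "Spectral efficiency in the wideband regime," *IEEE Trans. Inf. Theory*, 2002.

[2] G. Caire, D. Tuninetti, and S. Verdú, "Suboptimality of TDMA in the low-power regime," *IEEE Trans. Inf. Theory*, 2004.

[3] M. Shen and A. Høst-Madsen, "The wideband slope of interference channels: The large bandwidth case," arXiv:1010.5661.

[4] M. Shen and A. Høst-Madsen, "The wideband slope of interference channels: The small bandwidth case," arXiv:1207.4252.

[5] X. Shang, G. Kramer, and B. Chen, "New outer bounds on the capacity region of Gaussian interference channels," arXiv:0801.2185.

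[6] V. S. Annapureddy and V. V. Veeravalli, "Gaussian interference networks: Sum capacity in the low interference regime and new outer bounds on the capacity region," arXiv:0802.3495.

[7] A. S. Motahari and A. K. Khandani, "Capacity bounds for the Gaussian interference channel," *IEEE Trans. Inf. Theory*, 2009.

[8] X. Qu, L. Fan, J. Chen, J. Wang, and Z. Dong, "Local stability of treating interference as noise: An explicit sum-capacity guarantee," arXiv:2611.35489.

[9] C. Rao and B. Hassibi, "The Gaussian interference channel at low SNR," *Proc. ISIT*, 2004.

[10] E. Abbe and L. Zheng, "A coordinate system for Gaussian networks," *IEEE Trans. Inf. Theory*, 2012.

[11] J. Liu, "Stability of the Gaussian stationary point in the Han-Kobayashi region for Z-interference channels," arXiv:2209.00163.

[12] Y. Polyanskiy and Y. Wu, "Wasserstein continuity of entropy and outer bounds for interference channels," arXiv:1504.04419.

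[13] Y. Steinberg and M. Wigger, "Covert capacity of degraded broadcast channels," arXiv:2605.09353.

[14] M. Laurent and T. Piovesan, "Conic approach to quantum graph parameters using linear optimization over the completely positive semidefinite cone," *SIAM J. Optim.*, 2015.

[15] J. E. Maxfield and H. Minc, "On the matrix equation $X'X=A$," *Proc. Edinburgh Math. Soc.*, 1962.

[16] T. S. Motzkin and E. G. Straus, "Maxima for graphs and a new proof of a theorem of Turán," *Canad. J. Math.*, 1965.

[17] P. Frankl and V. Rödl, "Forbidden intersections," *Trans. Amer. Math. Soc.*, 1987.

[18] D. Guo, S. Shamai, and S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory*, 2005.

[19] R. S. Liptser and A. N. Shiryaev, *Statistics of Random Processes I*, 2nd ed., Springer, 2001.

[20] R. Eldan, "Thin shell implies spectral gap up to polylog via a stochastic localization scheme," *Geom. Funct. Anal.*, 2013.

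[21] J. Lehec, "Representation formula for the entropy and functional inequalities," *Ann. Inst. H. Poincaré Probab. Statist.*, 2013.

[22] A. Montanari, "Estimating random variables from random sparse observations," *Eur. Trans. Telecommun.*, 2008.

[23] F. Otto and C. Villani, "Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality," *J. Funct. Anal.*, 2000.
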